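\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}/\mathcal{F}}
\newcommand{\IF}{\mathcal{I}/\mathcal{F}}
\newcommand{\II}{\mathcal{I}/\mathcal{I}}

\title{The phase transition of the record graph\\ from a balance of level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a process indexed by $\Z$ whose increments are stationary and ergodic, with mean $m\in[-\infty,\infty]$. Its record graph joins each time to the first later time at which $S$ is at least as high. Baccelli and Roy Choudhury proved that this graph is a forest of finite trees for $m<0$, a two-ended tree for $m>0$, and a tree with one or two ends for $m=0$.

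A short, self-contained proof of this theorem is given, including its assertions on foils. Matching each downcrossing of a level with the next upcrossing yields one formula for $m$, from which all three phases are read off. Neither the ergodic theorem nor the foil classification of unimodular networks is used. The proof allows real-valued increments, and it determines which of the two alternatives holds at $m=0$.
\end{abstract}

\section{Introduction}

Let $X=(X_n)_{n\in\Z}$ be a stationary and ergodic sequence of real random variables. Suppose that $\E[X_0^+]$ or $\E[X_0^-]$ is finite, so that $m=\E[X_0]$ is defined in $[-\infty,\infty]$. Define $(S_n)_{n\in\Z}$ by $S_0=0$ and $S_{n+1}-S_n=X_n$. The \emph{record map} is
\[
R(i)=\begin{cases}
\min\{j>i: S_j\ge S_i\} & \text{if there is such a } j,\\
i & \text{otherwise.}
\end{cases}
\]
The \emph{record graph} $G$ has vertex set $\Z$ and an edge from $i$ to $R(i)$ whenever $R(i)\ne i$. It is a forest, because the smallest vertex of a cycle would have two outgoing edges.

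The main result of Baccelli and Roy Choudhury \cite[Section 3]{BR} describes the shape of $G$ according to the sign of $m$. Two questions about that result are answered here:
\begin{enumerate}
\item[(Q1)] Can it be derived directly, without the limit behaviour of $S$ and without the structure theory of unimodular networks?
\item[(Q2)] What decides between the two shapes that are possible at $m=0$?
\end{enumerate}

\subsection{Terminology}

The vocabulary is that of \cite{BHK,BR}. The \emph{ancestors} of $i$ are the integers $R^n(i)$, $n\ge0$. The set $D(j)$ of \emph{descendants} of $j$ consists of the integers that have $j$ as an ancestor; it contains $j$. Two integers $i,j$ lie in the same \emph{foil} if $R^n(i)=R^n(j)$ for some $n$. A component of $G$ is of class
\begin{itemize}
\item $\FF$ if it is finite;
\item $\IF$ if it is infinite and all its foils are finite;
\item $\II$ if it is infinite and all its foils are infinite.
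\end{itemize}
A \emph{ray} is a one-sided infinite simple path, the directions of the edges being ignored. The \emph{ends} of a tree are its rays, two rays being identified when they eventually merge.

\subsection{Statement of the results}

The answer to (Q1) is Theorem~\ref{thm:main}, which is the theorem of \cite{BR} in full. Almost surely, all components of $G$ are of class $\FF$ when $m<0$. When $m\ge0$ there is only one component. It is of class $\IF$ when $m>0$, and of class $\IF$ or $\II$ when $m=0$.

The proof is organized around the two random sets
\[
Q=\{i: S_k<S_i \text{ for all } k>i\},\qquad
B=\{i: S_k\le S_i \text{ for all } k<i\},
\]
and the margins by which $S_i$ exceeds its whole future and its whole past,
\[
\alpha(i)=\Big(S_i-\sup_{k>i}S_k\Big)^+,\qquad
\beta(i)=\Big(S_i-\sup_{k<i}S_k\Big)^+,
\]
where $(-\infty)^+=0$. Note that $Q$ is the set of fixed points of $R$, that $\alpha$ vanishes outside $Q$, and that $\beta$ vanishes outside $B$. The class of the components depends only on which of $Q$ and $B$ is empty. The link with the mean is the identity
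\begin{equation}\label{eq:balance}
m=\E[\beta(0)]-\E[\alpha(0)].
\end{equation}

The same identity answers (Q2): at $m=0$, the class is $\IF$ exactly when $S$ attains a maximum on $\Z$ (Corollary~\ref{cor:zero}).

\subsection{Literature and novelty}

The theorem appears in the thesis \cite{RC} and in \cite{BR}, where the increments are integer-valued. No other proof seems to be available. The argument of \cite{BR} establishes a zero--one law for each class, transfers finiteness from one component to all of them by Poincar\'e recurrence, and then treats the three signs of $m$ separately with Birkhoff's theorem. At $m=0$ it also uses a density argument for the set $Q$. It relies throughout on the foil classification theorem of Baccelli, Haji-Mirsadeghi and Khezeli \cite{BHK}. In the proof below, the three drift arguments are replaced by \eqref{eq:balance}, infinite means need no separate treatment, and no result from the literature is assumed. The other topics of \cite{BR}, namely the explicit laws for skip-free walks and record representability, are not considered.

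Several ingredients have antecedents.
\begin{itemize}
\item Lemma~\ref{lem:mtp} is the case of $\Z$ of the mass transport principle (see \cite{AL}) and of the no infinite/finite inclusion lemma of \cite{BHK}.
\item The set $Q$ is taken from \cite{BR}, and Lemma~\ref{lem:anc} is a reformulation of the description of descendants given there.
\item Counting foils by means of the bi-infinite path or of a youngest foil, as in Lemma~\ref{lem:shape}, follows ideas of \cite{BHK}. The argument is short here because the path is the explicit set $B$.
\item Chin \cite{Chin} proved the maximal ergodic inequality by transporting mass between positive and negative increments, and the transport in Lemma~\ref{lem:balance} is of the same kind. One-sided relatives of \eqref{eq:balance} are also classical in queueing theory \cite{Loynes} and in the filling scheme (see \cite{Der}).
\end{itemize}
The contribution of this note is to keep the unmatched mass in both directions of time, and to observe that these two remainders govern the phases of the record graph.

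\section{Preliminaries}

\subsection{Mass transport on the integers}

A random subset of $\Z$, a random map between subsets of $\Z$, or a random function on $\Z^2$ is \emph{covariant} if it is a measurable function of $X$ and shifting $X$ translates it accordingly. The map $R$ and the sets $Q$ and $B$ are covariant, since they are defined through the differences $S_j-S_i$.

\begin{lemma}\label{lem:mtp}
\leavevmode
\begin{enumerate}
\item[(a)] If $h:\Z^2\to[0,\infty)$ is covariant, then $\E\big[\sum_j h(0,j)\big]=\E\big[\sum_i h(i,0)\big]$.
\item[(b)] A covariant map $\varphi$ is a.s.\ finite-to-one.
\item[(c)] A covariant set $A$ is either a.s.\ empty or a.s.\ unbounded in both directions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Stationarity gives $\E[h(0,j)]=\E[h(-j,0)]$. Sum over $j$.

(b) Taking $h(i,j)=\mathbf 1\{\varphi(i)=j\}$ gives $\E[\#\varphi^{-1}(j)]=\E[\#\varphi^{-1}(0)]\le1$ for every $j$.

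(c) On the event that $A$ has a largest element, map every integer to that element. By (b), this event has probability zero. The same holds for a smallest element. Finally, $\{A=\emptyset\}$ is shift-invariant, so its probability is $0$ or $1$.
\end{proof}

\subsection{The record map and its ancestral lines}

\begin{lemma}\label{lem:anc}
An integer $j\ge i$ is an ancestor of $i$ if and only if $S_j=\max_{i\le k\le j}S_k$. Hence $D(j)$ is an interval with right endpoint $j$, and it is infinite if and only if $j\in B$.
\end{lemma}

\begin{proof}
The equality holds for $j=i$. If it holds at $j$, then it next holds at the first $k>j$ with $S_k\ge S_j$. This time is $R(j)$ if $R(j)>j$, and there is no such time if $R(j)=j$.
\end{proof}

\section{Phase transition of the record graph}

Two lemmas precede the theorem. The first proves \eqref{eq:balance}, and the second obtains the shape of $G$ from $Q$ and $B$.

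\begin{lemma}[Balance of level crossings]\label{lem:balance}
At least one of $\E[\alpha(0)]$ and $\E[\beta(0)]$ is finite, and $m=\E[\beta(0)]-\E[\alpha(0)]$.
\end{lemma}

\begin{proof}
For $j\ge i+2$, let $h(i,j)$ be the length of the possibly empty interval
\[
H(i,j)=\Big\{t\in\mathbb R:\ \max_{i<k<j}S_k<t\le\min(S_i,S_j)\Big\},
\]
and put $h(i,j)=0$ for all other pairs. Thus $H(i,j)$ is the set of levels below which $S$ drops just after time $i$ and which it first regains at time $j$. The function $h$ is covariant.

The levels below which $S$ drops just after time $0$ form the interval $(S_1,0]$, of length $X_0^-$. Such a level $t$ lies in $H(0,j)$ exactly when $j$ is the first positive time with $S_j\ge t$. The levels for which there is no such time form, up to an endpoint, the interval $(\sup_{k>0}S_k,0]$, of length $\alpha(0)$. Therefore
\[
X_0^-=\alpha(0)+\sum_j h(0,j).
\]
In the same way, the interval $(S_{-1},0]$ has length $X_{-1}^+$, and a level $t$ in it lies in $H(i,0)$ exactly when $i$ is the last negative time with $S_i\ge t$. Therefore
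\[
X_{-1}^+=\beta(0)+\sum_i h(i,0).
\]
By Lemma~\ref{lem:mtp}(a), the two sums have the same expectation $c$. So
\[
\E[X_0^-]=\E[\alpha(0)]+c,\qquad \E[X_0^+]=\E[\beta(0)]+c.
\]
One of the left-hand sides is finite. Hence $c<\infty$, and the first equation can be subtracted from the second.
\end{proof}

By Lemma~\ref{lem:mtp}(c), each of $Q$ and $B$ is a.s.\ empty or a.s.\ unbounded in both directions. From here on, conditions such as $Q\neq\emptyset$, and all conclusions, are meant almost surely.

\begin{lemma}\label{lem:shape}
\leavevmode
\begin{enumerate}
\item[(a)] If $Q\ne\emptyset$, the components of $G$ are the integer intervals $(q,q']=D(q')$, where $q<q'$ are consecutive points of $Q$.
\item[(b)] If $Q=\emptyset$ and $B\ne\emptyset$, then $G$ is a two-ended tree of class $\IF$, with bi-infinite path $B$.
\item[(c)] If $Q=B=\emptyset$, then $G$ is a one-ended tree of class $\II$.
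\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:anc}, if $q\in Q$, then no $i\le q$ has an ancestor larger than $q$. So no edge enters or leaves $(q,q']$. The ancestors of a point of $(q,q']$ increase until they reach $Q$, which they can only do at $q'$.

Now let $Q=\emptyset$, so that $R(i)>i$ for all $i$. Given $i<k$, choose an ancestor $j\ge k$ of $i$. The interval $D(j)$ contains both $i$ and $k$, so $G$ is connected. Each $i$ thus has a \emph{generation} $g(i)$, the unique integer with $R^n(i)=R^{n+g(i)}(0)$ for all large $n$. One has $g(R(i))=g(i)+1$, and the foils are the non-empty level sets of $g$. The differences $g(j)-g(i)$ are covariant.

(b) By Lemma~\ref{lem:anc}, the ancestors of $b\in B$ are the points of $B\cap[b,\infty)$. So $B$ is a bi-infinite directed path, and it contains exactly one point of each generation. The map sending each integer to the point of $B$ in its foil is covariant. By Lemma~\ref{lem:mtp}(b), all foils are finite.

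(c) Here every $D(j)$ is finite. If some foil $\{g=n\}$ is finite, then so is $\{g\le n\}=\bigcup_{j:\,g(j)=n}D(j)$. The covariant set $\{i: g(i)\le g(j)\text{ for all }j\}$ is then finite and non-empty. By Lemma~\ref{lem:mtp}(c), this has probability zero.

It remains to count the ends in (b) and (c). The rays that always follow $R$ all merge, and they give one end. A ray that takes one step against the direction of an edge must do so forever after, since out-degrees equal $1$. Its later vertices have infinitely many descendants, so it runs backwards along $B$. This gives exactly one more end in (b), and none in (c).
\end{proof}

\begin{theorem}[Phase transition; Baccelli and Roy Choudhury]\label{thm:main}
Let $X$ be a stationary and ergodic sequence of real random variables whose mean $m\in[-\infty,\infty]$ exists. Almost surely, the following hold.
\begin{enumerate}
\item For $m<0$, the graph $G$ has infinitely many components, all of class $\FF$.
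\item For $m>0$, the graph $G$ is a two-ended tree of class $\IF$.
\item For $m=0$, the graph $G$ is a two-ended tree of class $\IF$ or a one-ended tree of class $\II$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $Q\ne\emptyset$. No point of $B$ lies to the right of a point of $Q$, and $Q$ is unbounded below, so $B=\emptyset$ and $\beta\equiv0$. For consecutive points $q<q'$ of $Q$, Lemmas~\ref{lem:shape}(a) and~\ref{lem:anc} give $\sup_{k>q}S_k=S_{q'}<S_q$, so $\alpha(q)>0$. By stationarity, $\E[\alpha(0)]>0$, and \eqref{eq:balance} gives $m<0$.

Suppose that $Q=\emptyset$. Then $\alpha\equiv0$, and \eqref{eq:balance} gives $m=\E[\beta(0)]\ge0$, with equality if $B=\emptyset$.

Thus $m<0$ if and only if $Q\neq\emptyset$, and $m>0$ implies $B\ne\emptyset$. All three statements now follow from Lemma~\ref{lem:shape}.
\end{proof}

\begin{remark}
As in \cite{BR}, the component of $0$, rooted at $0$, is a unimodular tree. It is locally finite by Lemma~\ref{lem:mtp}(b) applied to $R$. Its unimodularity is Lemma~\ref{lem:mtp}(a), applied to functions $h(i,j)$ that vanish unless $i$ and $j$ lie in the same component.
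\end{remark}

The rest of the section concerns (Q2).

\begin{corollary}\label{cor:zero}
Let $m=0$. Then $G$ is of class $\IF$ if and only if $S$ attains a maximum on $\Z$. For integer-valued increments, this means $\sup_{n\in\Z}S_n<\infty$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} gives $Q=\emptyset$ and $\E[\beta(0)]=0$, so $\beta\equiv0$. By Lemma~\ref{lem:shape}, the class is $\IF$ if and only if $B\ne\emptyset$. A time at which $S$ is maximal belongs to $B$. Conversely, let $B\ne\emptyset$. Consecutive points $b<b'$ of $B$ satisfy $b'=R(b)$, and hence $S_{b'}-S_b=\beta(b')=0$. So $S$ is constant on $B$. Since $B$ is unbounded above, this constant is the maximum of $S$.
\end{proof}

\begin{example}[Both classes occur at mean $0$]
Let $(N_n)_{n\in\Z}$ be a stationary, ergodic and integrable sequence of non-negative integers, and put $X_n=N_n-N_{n+1}$. Then $m=0$ and $S_n=N_0-N_n\le N_0$, so the class is $\IF$. The queueing example of \cite{BR} has this form.

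Let $X$ instead be i.i.d.\ with $m=0$ and $\Pb[X_0\ne0]>0$. If $B$ were non-empty, stationarity and independence would give $\Pb[0\in B,\ X_0>0]>0$. On this event $\beta(1)=X_0>0$, which contradicts $\beta\equiv0$. So the class is $\II$, a fact deduced in \cite{BR} from the Chung--Fuchs theorem.
\end{example}

\begin{thebibliography}{9}

\bibitem{AL}
D.~Aldous and R.~Lyons.
Processes on unimodular random networks.
\emph{Electron. J. Probab.} \textbf{12} (2007), 1454--1508.

\bibitem{BHK}
F.~Baccelli, M.-O.~Haji-Mirsadeghi and A.~Khezeli.
Eternal Family Trees and dynamics on unimodular random graphs.
\emph{Contemp. Math.} \textbf{719} (2018), 85--127. arXiv:1608.05940.

\bibitem{BR}
F.~Baccelli and B.~Roy Choudhury.
Genealogies of records of stochastic processes with stationary increments as unimodular trees.
arXiv:2403.05657 (2024).

\bibitem{Chin}
C.~W.~Chin.
A mass transport proof of the ergodic theorem.
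arXiv:2203.09687 (2022).

\bibitem{Der}
Y.~Derriennic.
Ergodic theorem, reversibility and the filling scheme.
\emph{Colloq. Math.} \textbf{118} (2010), 599--608.

\bibitem{Loynes}
R.~M.~Loynes.
The stability of a queue with non-independent inter-arrival and service times.
\emph{Proc. Cambridge Philos. Soc.} \textbf{58} (1962), 497--520.

\bibitem{RC}
B.~Roy Choudhury.
\emph{Records of stationary processes and unimodular graphs}.
PhD thesis, ENS--PSL (2023). arXiv:2312.08121.

\end{thebibliography}

\end{document}
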